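\documentclass[onecolumn,journal,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{defn}{Definition}
\newcommand{\Ck}{C_{\mathrm{key}}}
\newcommand{\Req}{R_{\mathrm{eq}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\title{The Exact Worst-Case Loss of Separation in Secret-Key Generation from Sources and Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two terminals hold correlated sources, are joined by a wiretap channel, and wish to agree on a secret key. Khisti, Diggavi and Wornell gave a scheme built from separate source and channel codebooks and proved it optimal for reversely degraded parallel channels. For every finite wiretap channel, we give a single-letter formula for the worst-case loss of this scheme over all sources. This identifies the channels on which it is always optimal. We also identify the sources for which it is optimal on every channel. The scheme always attains half of the capacity, and this constant is sharp. In fact, two sources with exactly the same tradeoff between key rate and communication rate can have capacities that differ by a factor arbitrarily close to two, so no bound based on that tradeoff has a better guarantee. The proofs use a new upper bound, which is asymptotically tight on every channel for sources erased in long blocks. Finally, we prove the strong converse for arbitrary sources and channels.
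\end{abstract}

\section{Introduction}

Information theory offers two ways to produce a secret key. One uses a channel that treats the receiver and the eavesdropper differently \cite{wyner,ck}. The other uses correlated observations together with public communication \cite{maurer,ac,cn}.

Khisti, Diggavi and Wornell \cite{kdw} combined the two resources. Their sender quantizes its source and transmits a Wyner--Ziv bin index with a wiretap code. We call the resulting key rate the \emph{separation rate}. Their main theorem says that it equals the capacity when the channel is a product of degraded subchannels, each degraded in either direction. Prabhakaran, Eswaran and Ramchandran \cite{per} obtained a similar result that also allows a secret message. Bassi, Piantanida and Shamai \cite{bps} extended optimality to channels ordered by the less noisy relation. Joint source-channel coding theorems appear in \cite{per} and in Bunin et al.\ \cite{bunin}.

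The difficulty for general channels is channel prefixing. The sender may have to add noise to its input in order to confuse the eavesdropper, and Ozel and Ulukus \cite{ou} studied when this is needed. The noise also lowers the rate available for the bin index. The separation rate pays for this loss, while the upper bounds of \cite{kdw,bps} do not.

We show that the loss can be recovered by drawing the prefix noise from the source. For sources erased in long blocks, all of it can be recovered. This gives the exact worst-case loss of separation on each channel, and it replaces the hypothesis of the main theorem of \cite{kdw} by a necessary and sufficient condition. For sources erased bit by bit, there are channels on which almost none of it can be recovered. Comparing the two shows that no expression of the kind used in \cite{kdw} can be the capacity in general.

Section~\ref{sec:prob} describes the model and Section~\ref{sec:res} states the results. Sections~\ref{sec:ach} and~\ref{sec:ub} contain the coding schemes and the upper bound. Section~\ref{sec:sep} classifies channels and sources, and Section~\ref{sec:two} treats the factor of two. Sections~\ref{sec:sc} and~\ref{sec:si} deal with the strong converse and with side information at the eavesdropper.

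\section{Problem Statement}\label{sec:prob}

All alphabets are finite and logarithms are to base two. The sender observes $U^N$ and the receiver observes $V^N$, where the pairs $(U_j,V_j)$ are i.i.d. The sender has $n$ uses of a memoryless channel $p(y,z|x)$. The receiver sees $Y^n$ and the eavesdropper sees $Z^n$. We take $N=\lfloor\beta n\rfloor$ with $\beta>0$. There is no public discussion. Throughout we assume that some communication is possible, that is, $C_Y=\max_{p_X}I(X;Y)>0$.

A code consists of a randomized encoder $p(k,x^n|u^N)$, with key $K\in\cK$, and a decoder $\hat K(Y^n,V^N)$. A rate $R$ is \emph{achievable} if there are codes with $\log|\cK|=O(n)$,
\[
\Pr(K\ne\hat K)\to0,\qquad H(K)\ge nR-o(n),\qquad I(K;Z^n)=o(n).
\]
The supremum of these rates is $\Ck$. By Fano's inequality such codes satisfy
\begin{equation}\label{eq:fano}
H(K|Y^n,V^N)=o(n),\qquad H(K|Z^n)\ge nR-o(n).
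\end{equation}

The \emph{ideal law} of $(K,\hat K,Z^n)$ keeps the marginal of $Z^n$ and makes $K=\hat K$ uniform on $\cK$ and independent of $Z^n$. The \emph{distance} of a code is the total variation distance between its true and ideal laws. Let $\Ck(\eps)$ be the supremum of $\liminf\frac1n\log|\cK|$ over sequences of codes with distance at most $\eps$.

\section{Statement of Main Results}\label{sec:res}

We use auxiliary variables satisfying
\[
T\to U\to V,\qquad B\to A\to A'\to X\to(Y,Z).
\]
Without loss of generality $B$ is a function of $A$, and $A$ is a function of $A'$. Put
\[
\Req=I(A;Y|B)-I(A;Z|B),\qquad \Delta=I(A';Z|A)-I(A';Y|A),
\]
and define
\begin{align}
R^-&=\max\{\beta I(T;V)+\Req:\ \beta I(T;U|V)\le I(A;Y)\},\label{eq:Rm}\\
R^\star&=\max\{\beta I(T;V)+\Req:\ \beta I(T;U|V)\le I(A';Y),\ \ \Delta\le\beta H(U|T)\},\label{eq:Rs}\\
R^+&=\max\{\beta I(T;V)+\Req:\ \beta I(T;U|V)\le I(X;Y)\}.\label{eq:Rp}
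\end{align}
The support lemma, applied one layer at a time, bounds the auxiliary alphabets without changing any of these information quantities. Their attainable values therefore form a compact set, and the maxima exist.

The separation rate is $R^-$, and $R^-\le\Ck$ by \cite[Lemma~1]{kdw}. The extra condition $I(B;Y)\le I(B;Z)$ imposed there is immaterial, since a constant $B$ does better whenever it fails. We also use the following known coding theorem.

\begin{lemma}[\cite{per,bunin}]\label{lem:lb}
Let $m\ge1$ and $N_0\le\beta m$ be integers. Let $(Q,X^m)$ be drawn from any conditional law given $U^{N_0}$, and let $B$ be a function of $Q$ that is independent of $U^{N_0}$. If $I(Q;Y^m,V^{N_0})>I(Q;U^{N_0})$, then every rate below
\[
\tfrac1m\big[I(Q;Y^m,V^{N_0}|B)-I(Q;Z^m|B)\big]
\]
is achievable, by codes whose distance tends to zero.
\end{lemma}

This is \cite[Theorem~1]{per} with state $U^{N_0}$ and no message. The vanishing distance follows from \cite[Theorem~1]{bunin}, whose additional rate constraint is inactive when $B$ is independent of the state.

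Our upper bound is as follows.

\begin{lemma}\label{lem:ub}
For every source and channel, $\Ck\le R^\star\le R^+$.
\end{lemma}

The weaker bound $R^+$ has the form of the outer bound of \cite{bps}, except that we keep the conditioning variable $B$. Replacing $\Req$ by the larger quantity $I(X;Y|Z)$ in $R^+$ gives the upper bound of \cite{kdw}.

\subsection{Channels on which separation is optimal}

For $\lambda\ge0$ define
\[
\Gamma^-(\lambda)=\max\{\Req+\lambda I(A;Y)\},\qquad
\Gamma^+(\lambda)=\max\{\Req+\lambda I(X;Y)\}.
\]
These functions depend only on the channel.

\begin{defn}
A channel is \emph{separable} if $\Gamma^+(\lambda)=\Gamma^-(\lambda)$ for all $\lambda>0$. Equivalently, for each $\lambda>0$ some maximizer of $\Gamma^+(\lambda)$ has $I(X;Y|A)=0$.
\end{defn}

\begin{thm}\label{thm:ch}
For every wiretap channel,
\begin{equation}\label{eq:loss}
\sup\,(\Ck-R^-)=\sup_{\lambda>0}\big[\Gamma^+(\lambda)-\Gamma^-(\lambda)\big],\qquad
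\sup\frac{\Ck}{R^-}=\sup_{\lambda>0}\frac{\Gamma^+(\lambda)}{\Gamma^-(\lambda)}.
\end{equation}
The suprema on the left are over all sources and all $\beta$, with $R^->0$ for the ratio. In particular, $\Ck=R^-$ for all sources and all $\beta$ if and only if the channel is separable. In that case $\Ck=R^+$ as well.
\end{thm}

Recall that the receiver is \emph{more capable} if $I(X;Y)\ge I(X;Z)$ for all $p_X$. The eavesdropper is \emph{less noisy} if $I(A;Z)\ge I(A;Y)$ for all $p_{AX}$.

\begin{corol}\label{cor:par}
\begin{enumerate}
\item A product of independent subchannels is separable if and only if every subchannel is separable.
\item A channel is separable if the receiver is more capable, if the eavesdropper is less noisy, or if one of $Y,Z$ is a function of $X$.
\item A binary-input channel is separable if and only if the receiver is more capable or the eavesdropper is less noisy.
\end{enumerate}
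\end{corol}

Parts 1 and 2 give the capacity, for all sources, of any product of channels of these four types. This class contains the reversely degraded products of \cite[Theorem~1]{kdw} and the less noisy channels of \cite{bps}.

\subsection{Sources for which separation is optimal}

Join $u$ to $v$ whenever $p(u,v)>0$. Let $J$ be the connected component containing $(U,V)$. This is the common part of G\'acs and K\"orner \cite{gk}.

\begin{thm}\label{thm:src}
Fix a source and any $\beta>0$. Then $\Ck=R^-$ on every channel if and only if $I(U;V|J)=0$. If $I(U;V|J)>0$, then $\Ck>R^-$ for some binary symmetric channel to the receiver and binary erasure channel to the eavesdropper.
\end{thm}

\subsection{Block-erasure sources}

In the source $\mathcal E(k,s)$, with $0<s<1$, $U$ is a uniform string of $k$ bits. The receiver sees $V=U$ with probability $s$ and an erasure symbol otherwise. Here $I(T;V)=sI(T;U)$ for every $T$. With $\beta=h/k$ and $t=\beta I(T;U)$, the bound \eqref{eq:Rs} becomes
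\begin{equation}\label{eq:er}
R^\star(s,h)=\max\{\Req+st:\ 0\le t\le h,\ \ (1-s)t\le I(A';Y),\ \ t+\Delta\le h\}.
\end{equation}

\begin{thm}\label{thm:er}
Fix any channel, $0<s<1$ and $h>0$. The capacity for the source $\mathcal E(k,s)$ with $\beta=h/k$ tends to $R^\star(s,h)$ as $k\to\infty$.
\end{thm}

\subsection{The factor of two}

The \emph{profile} of a source with parameter $\beta$ is the set
\[
\{(\beta I(T;U),\beta I(T;V)):T\to U\to V\}.
\]
It determines the key rate over a one-way public link of any given rate \cite{cn}. The bounds \eqref{eq:Rm}--\eqref{eq:Rp}, and both bounds of \cite{kdw}, depend on the source only through its profile.

\begin{thm}\label{thm:two}
For every source and channel, $R^-\le\Ck\le R^+\le2R^-$. Conversely, for every $\eps>0$ there are a channel and two sources, each with its own $\beta$, that have identical profiles and whose capacities have ratio greater than $2-\eps$.
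\end{thm}

Thus any lower or upper bound determined by the channel and the profile is off by a factor of at least two in the worst case. Both $R^-$ and $R^+$ attain this optimal factor.

\subsection{Strong converse}

\begin{thm}\label{thm:sc}
For every source and channel, $\Ck(\eps)=\Ck$ for all $0<\eps<1$.
\end{thm}

Strong converses for the wiretap channel alone appear in \cite{gw,tw}, and for the source model in \cite{tw}. Our proof does not need a formula for $\Ck$.

\subsection{Side information at the wiretapper}

Suppose the eavesdropper also sees $W^N$, where the triples $(U_j,V_j,W_j)$ are i.i.d.\ and $U\to V\to W$. Secrecy now means $I(K;Z^n,W^N)=o(n)$. Replace $I(T;V)$ by $I(T;V|W)$ in the objectives of \eqref{eq:Rm} and \eqref{eq:Rp}.

\begin{corol}\label{cor:si}
With these changes, $R^-\le\Ck\le R^+\le2R^-$, and Theorem~\ref{thm:ch} holds with the suprema taken over all such triples.
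\end{corol}

This extends the optimality of separation in \cite[Theorem~2]{kdw} from degraded channels to exactly the separable ones.

\section{Achievability: Coding Theorems}\label{sec:ach}

Both schemes below correlate the prefix noise with the source. The eavesdropper has no source observation and notices no difference. The receiver can use $V$ to remove part of the noise.

\subsection{Perturbing a separation scheme}

The first scheme uses a multiplicative perturbation, in the spirit of \cite{ga}.

\begin{lemma}\label{lem:pert}
If some maximizer in \eqref{eq:Rm} has $I(X;Y|A)>0$ and $I(U;V|T)>0$, then $\Ck>R^-$.
\end{lemma}

\begin{IEEEproof}
By hypothesis there are $y_0,v_0$ such that neither of
\[
f(a,x)=p(y_0|x)-p(y_0|a),\qquad g(t,u)=p(v_0|u)-p(v_0|t)
\]
is almost surely zero. We have $|f|,|g|\le1$ and $\E[f|A]=\E[g|T]=0$. Introduce a sign $\sigma\in\{\pm1\}$ and the joint law
\[
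\tfrac12\,p(t,u,v)\,p(a,x,y,z)\,\big[1+\sigma f(a,x)g(t,u)\big].
\]
This law has the prescribed source and channel. Summing over $(x,y,z)$, over $(u,v)$, or over $\sigma$ removes the perturbation. Hence $(\sigma,A)$ is independent of $(T,U,V)$, $(\sigma,T)$ is independent of $(A,X,Y,Z)$, and $(T,U,V)$ is independent of $(A,X,Y,Z)$.

Put $Q=(\sigma,T,A)$ and $\gamma=I(Y;V|Q)$. Then $H(Y,V|Q)=H(Y|A)+H(V|T)-\gamma$, and
\begin{align*}
I(Q;U)&=I(T;U),& I(Q;Y,V)&=I(A;Y)+I(T;V)+\gamma,\\
I(Q;Z|B)&=I(A;Z|B),& I(Q;Y,V|B)&=I(A;Y|B)+I(T;V)+\gamma.
\end{align*}
Given $Q$, the indicators of $Y=y_0$ and $V=v_0$ have covariance $\sigma\E[f^2|A]\E[g^2|T]$. This is nonzero with positive probability, so $\gamma>0$.

Take $m$ channel uses and $N_0=\lfloor\beta m\rfloor$ source symbols. Form $\min(m,N_0)$ independent pairs with the law above, and use independent unperturbed auxiliaries on the remaining symbols. The condition of Lemma~\ref{lem:lb} holds because $mI(A;Y)\ge N_0I(T;U|V)$ and $\gamma>0$. Letting $m\to\infty$ gives $\Ck\ge R^-+\min(1,\beta)\gamma$.
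\end{IEEEproof}

\subsection{Random lists}

A \emph{$(\nu,\mu)$-list of} a random variable $F$ is a vector of $\nu$ entries formed as follows. We place $F$ at a uniformly random position and fill the other positions with independent samples from $\mu$. The next lemma is a standard soft-covering estimate (see, e.g., \cite{hk}). It is proved in Appendix~\ref{app:list}.

\begin{lemma}\label{lem:list}
If $F\sim q$, $q\ll\mu$, and $\cL$ is a $(\nu,\mu)$-list of $F$, then
\[
D(p_{\cL}\|\mu^{\otimes\nu})\le\E\log\Big(1+\frac{q(F)}{\nu\mu(F)}\Big).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:er}}

The converse is Lemma~\ref{lem:ub}. For achievability, fix a feasible point of \eqref{eq:er}. If $t=0$, its value is at most $R^-$. The same is true if $\Delta\le0$, because replacing $A$ by $A'$ changes $\Req$ by $-\Delta$ and gives a feasible point of \eqref{eq:Rm}. So assume $t,\Delta>0$. After an arbitrarily small decrease of $t$ we have $0<(1-s)t<I(A';Y)$.

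\subsubsection{Construction}
Let $y=I(A';Y|A)$, $w=\min(t,y)$ and $m=\lceil k/h\rceil$. We apply Lemma~\ref{lem:lb} to one source symbol and $m$ channel uses.

Since $t+\Delta\le h$, the string $U$ contains disjoint substrings $U_{(1)}$ and $U_{(2)}$ of $\lfloor(m-1)(w+\Delta)\rfloor$ and $\lfloor(m-1)(t-w)\rfloor$ bits. Let $U_{(0)}$ consist of $\lceil m(y-w)\rceil$ private random bits. The pair $(U_{(0)},U_{(1)})$ then has $mI(A';Z|A)+O(1)$ bits.

Independently of $(U,U_{(0)})$, draw $(B^m,A^m)$ i.i.d., and draw a table $\cL$ indexed by the values of $(U_{(0)},U_{(1)})$. Its entries are conditionally independent with law $\prod_ip(a'_i|A_i)$. Let $A'^m$ be the entry at $(U_{(0)},U_{(1)})$, and pass it through $p(x|a')$ to obtain $X^m$. Then $(B,A,A',X,Y,Z)^m$ is i.i.d.\ with the prescribed law and is independent of $(U,U_{(0)})$. Set
\[
Q=(A^m,\cL,U_{(2)}),
\]
and let $B^m$ play the role of $B$. Note that $I(Q;U)=H(U_{(2)})\le m(t-w)$.

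\subsubsection{Reliability}
Keeping only the contribution of the event $V=U$,
\begin{align*}
I(Q;Y^m,V|A^m)&\ge s\big[H(U_{(2)})+I(\cL;Y^m|A^m,U)\big]\\
&\ge s\big[H(U_{(2)})+my-H(U_{(0)})\big]=mst-O(1).
\end{align*}
The second line uses $I(\cL,U_{(0)};Y^m|A^m,U)=my$. Therefore
\[
I(Q;Y^m,V)-I(Q;U)\ge m\big[I(A;Y)+w-(1-s)t\big]-O(1).
\]
If $w=y$, the bracket equals $I(A';Y)-(1-s)t>0$. If $w=t$, it is at least $st>0$. So Lemma~\ref{lem:lb} applies for large $k$.

\subsubsection{Secrecy}
Given $(A^m,Z^m)$, the table $\cL$ is a list of $A'^m$ with $\mu=p(\cdot|A^m)$ and $q=p(\cdot|A^m,Z^m)$. The variable $\imath=\log[q(A'^m)/\mu(A'^m)]$ is a sum of $m$ bounded i.i.d.\ terms with mean $I(A';Z|A)$. By Lemma~\ref{lem:list},
\[
I(Q;Z^m|A^m)=I(\cL;Z^m|A^m)\le\E|\imath-\E\imath|+O(1)=O(\sqrt m).
\]
The rate in Lemma~\ref{lem:lb} is thus at least $\Req+st-O(m^{-1/2})$. This proves the theorem.

\section{Proof of the Upper Bound (Lemma~\ref{lem:ub})}\label{sec:ub}

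Consider codes satisfying \eqref{eq:fano}, and put $M=(K,Y^n)$. Then
\begin{equation}\label{eq:split}
nR-o(n)\le I(K;Y^n,V^N)-I(K;Z^n)\le\big[I(K;Y^n)-I(K;Z^n)\big]+I(M;V^N).
\end{equation}

We begin with the source. Let $T=(j,M,U^{j-1})$ and $(U,V)=(U_j,V_j)$, where $j$ is a uniform index. Since $M\to U^N\to V^N$, we have $T\to U\to V$, and also $V^{j-1}\to(M,U^{j-1})\to V_j$ for each $j$. The chain rule gives
\begin{equation}\label{eq:srcsl}
I(M;U^N)=NI(T;U),\qquad I(M;V^N)\le NI(T;V).
\end{equation}

For the channel, let $B_i=(Y^{i-1},Z_{i+1}^n)$. The Csisz\'ar--K\"orner identity \cite{ck} states that, for any variables $F$ and $G$,
\begin{equation}\label{eq:ck}
I(F;Y^n|G)-I(F;Z^n|G)=\sum_i\big[I(F;Y_i|G,B_i)-I(F;Z_i|G,B_i)\big].
\end{equation}
Put $A_i=(K,B_i)$ and $A'_i=(U^N,A_i)$, so that $A'_i\to X_i\to(Y_i,Z_i)$. Obtain $(B,A,A',X,Y,Z)$ by choosing $i$ uniformly and including it in each auxiliary. By \eqref{eq:ck}, the bracket in \eqref{eq:split} equals $n\Req$. Hence $R\le\Req+\beta I(T;V)+o(1)$.

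It remains to check the two constraints. By \eqref{eq:srcsl} and \eqref{eq:fano},
\[
NI(T;U|V)\le I(M;U^N|V^N)\le I(Y^n;U^N)+o(n)\le nI(A';Y)+o(n).
\]
Using \eqref{eq:ck} a second time, with $F=U^N$ and $G=K$,
\[
n\Delta=I(U^N;Z^n|K)-I(U^N;Y^n|K)\le H(U^N|K,Y^n)=NH(U|T).
\]
Compactness now gives $R\le R^\star$. Finally, $R^\star\le R^+$ because $I(A';Y)\le I(X;Y)$.

\section{Optimality of Separation}\label{sec:sep}

\subsection{Proof of Theorem~\ref{thm:ch}}

Let $\Sigma(\lambda)=\max_T\{I(T;V)-\lambda I(T;U|V)\}$, which is nonnegative. For every $\lambda\ge0$,
\begin{equation}\label{eq:dual}
R^\pm\le\Gamma^\pm(\lambda)+\beta\Sigma(\lambda).
\end{equation}
Consider the pairs $(a,b)$ such that
\[
a\le I(A;Y)-\beta I(T;U|V),\qquad b\le\beta I(T;V)+\Req
\]
for some auxiliaries. They form a convex set, since a time-sharing variable can be included in $T$, $B$ and $A$. The set contains a point with $a=C_Y>0$. By Lagrange duality, \eqref{eq:dual} is an equality for $R^-$ at some $\lambda\ge0$. For that $\lambda$,
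\[
\Ck-R^-\le R^+-R^-\le\Gamma^+(\lambda)-\Gamma^-(\lambda),\qquad R^-\ge\Gamma^-(\lambda).
\]
Since $\Gamma^+(0)=\Gamma^-(0)$, this proves ``$\le$'' in both parts of \eqref{eq:loss}. It also shows that $R^+=R^-$ on separable channels.

Conversely, fix $\lambda>0$. Put $s=\lambda/(1+\lambda)$ and $h=C_Y/(1-s)+\log|\mathcal X|$. For the source $\mathcal E(k,s)$ with $\beta=h/k$ we have $\Sigma(\lambda)=0$, so $0<R^-\le\Gamma^-(\lambda)$. Take a maximizer of $\Gamma^+(\lambda)$, and set $A'=(A,X)$ and $t=I(X;Y)/(1-s)$. This point is feasible in \eqref{eq:er}, so
\begin{equation}\label{eq:attain}
R^\star(s,h)\ge\Gamma^+(\lambda).
\end{equation}
Letting $k\to\infty$ and applying Theorem~\ref{thm:er} completes the proof.

\subsection{Parallel and binary channels (Corollary~\ref{cor:par})}

\subsubsection{Products}
It suffices to treat two subchannels. Given $(B,A)$, use the auxiliaries $(B,Z_2)$, $(A,Z_2)$ on the first subchannel and $(B,Y_1)$, $(A,Y_1)$ on the second. By \eqref{eq:ck}, $\Req$ is the sum of the two resulting values of $\Req$. Also
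\[
I(A;Y_1,Y_2)\le I(A,Z_2;Y_1)+I(A,Y_1;Y_2),\qquad I(X;Y)\le I(X_1;Y_1)+I(X_2;Y_2).
\]
So $\Gamma^-$ and $\Gamma^+$ are subadditive over subchannels. Independent choices show that they are additive. The nonnegative difference $\Gamma^+-\Gamma^-$ therefore vanishes for the product exactly when it vanishes for each factor.

\subsubsection{Sufficient conditions}
We show that for each $p_X$, the largest $\Req$ is attained with $I(X;Y|A)=0$. We have
\begin{equation}\label{eq:diff}
\Req=\big[I(X;Y|B)-I(X;Z|B)\big]-\big[I(X;Y|A)-I(X;Z|A)\big].
\end{equation}
If the receiver is more capable, the second bracket is nonnegative, and $A=(B,X)$ is optimal, as in \cite{ou}. If the eavesdropper is less noisy, then $\Req\le0$, and $A=B=X$ is optimal. In general
\[
\Req\le I(A;Y|Z,B)\le I(X;Y|Z).
\]
If $Y$ is a function of $X$, equality holds for $A=Y$ and constant $B$. If $Z$ is a function of $X$, it holds for $A=X$ and $B=Z$.

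\subsubsection{Binary inputs}
Suppose neither order holds. Then some input law $p_0$ has $I(X;Y)<I(X;Z)$. Also, some pair $(A_1,X)$, with input law $p_1$, has $I(A_1;Y)>I(A_1;Z)$. In particular the two rows of $p(y|x)$ differ.

Assume that a maximizer of $\Gamma^+(\lambda)$, $\lambda>0$, has $I(X;Y|A)=0$. Then $X$ is a function of $A$. Since $\Gamma^+(\lambda)>0$, the law $p_X$ has full support. We obtain a contradiction by increasing $\Req$ without changing $p_X$.

Suppose first that some $p_{X|B=b}$ has full support. Write it as a mixture of $p_0$, with positive weight, and two point masses. On $\{B=b\}$, let $A$ name the component. By \eqref{eq:diff}, $\Req$ increases.

Otherwise $X$ is a function of $B$, and $\Req=0$. Write $p_X$ as a mixture of $p_1$, with positive weight, and two point masses. Let $B$ name the component, and use $A_1$ on the first component. Then $\Req>0$.

\subsection{Proof of Theorem~\ref{thm:src}}

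Define
\begin{equation}\label{eq:CS}
C_s=\max\Req,\qquad S=\max\{\beta I(T;V):\beta I(T;U|V)\le C_Y\}.
\end{equation}
If $I(U;V|J)=0$, then $T=J$ has $I(T;U|V)=0$ and $I(T;V)=I(U;V)$. Hence $R^-\ge\beta I(U;V)+C_s\ge R^+$.

Now let $I(U;V|J)>0$. If $I(T;U|V)=0$, then $p(t|u)=p(t|v)$ whenever $p(u,v)>0$, so $T\to J\to V$. This gives $I(T;V)\le H(J)<I(U;V)$, that is, $I(U;V|T)>0$. By compactness,
\[
r_0=\min\{I(T;U|V):I(U;V|T)=0\}>0.
\]
Let the receiver have a binary symmetric channel with $0<C_Y<\min(1,\beta r_0)$. Let the eavesdropper have a binary erasure channel of the same capacity. Every feasible point of \eqref{eq:Rm} then has $I(U;V|T)>0$.

By Mrs.\ Gerber's lemma \cite{wz}, $I(X;Y)$ is a convex function of $H(X)$. Hence $I(X;Y)\le C_YH(X)=I(X;Z)$ for every input law. A feasible point with $I(X;Y|A)=0$ has $X$ determined by $A$. So it has $\Req\le0$, and its value is at most $S$.

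Instead take $B$ constant and $A$ a uniform bit, and let $X$ be $A$ flipped with probability $\delta$. With $h_2$ the binary entropy,
\[
I(A;Y)=C_Y-O(\delta),\qquad\Req=C_Yh_2(\delta)-O(\delta).
\]
Take a $T$ attaining $S$ and erase it with probability $1-I(A;Y)/C_Y=O(\delta)$. The resulting point is feasible and has value $S+C_Yh_2(\delta)-O(\delta)$, which exceeds $S$ for small $\delta$. Thus every maximizer has $I(X;Y|A)>0$, and Lemma~\ref{lem:pert} gives $\Ck>R^-$.

\section{The Factor of Two (Theorem~\ref{thm:two})}\label{sec:two}

With the notation of \eqref{eq:CS}, $R^+\le C_s+S$. A constant $T$ shows that $R^-\ge C_s$, and the choice $A=B=X$ shows that $R^-\ge S$. Hence $R^+\le2R^-$.

For the second assertion we compare $\mathcal E(1,s)$ at $\beta=h$ with $\mathcal E(k,s)$ at $\beta=h/k$. Both have the profile $\{(t,st):0\le t\le h\}$. We distinguish them through a quantitative form of the G\'acs--K\"orner theorem. Inequalities of this kind are known \cite{ag,mm}, and Appendix~\ref{app:gk} gives a short proof.

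\begin{lemma}\label{lem:gk}
If $J$ is constant, there is $\kappa<\infty$, depending only on $p_{UV}$, such that for every $N$ and every $Q$ jointly distributed with $(U^N,V^N)$,
\[
I(Q;U^N,V^N)\le\kappa\big[I(Q;U^N|V^N)+I(Q;V^N|U^N)\big].
\]
\end{lemma}

\subsection{The channel}

Fix positive integers $r$ and $c$. Put $\lambda=1/r$, $s=\lambda/(1+\lambda)$ and $\ell=rc$. Let $\kappa$ be the constant of Lemma~\ref{lem:gk} for $\mathcal E(1,s)$. Set $\kappa_1=(\kappa+1)(2\ell+c+6)$, and choose an integer $\Lambda\ge\ell c\kappa_1$.

The input is $X=(X',X'')$, where $X'$ has $c$ bits and $X''$ has $L=\Lambda-c$ bits. The receiver sees $Y=(X',Y'')$, where $Y''$ is a list of $X''$ with $2^{L-\ell}$ entries. The eavesdropper sees a list $Z$ of $X$ with $2^c$ entries. The two lists are formed independently, and their other entries are uniform.

Write $d(F|G)=\log|\mathcal F|-H(F|G)$, where $\mathcal F$ is the alphabet of $F$. This is the average divergence of the conditional law of $F$ from uniform. Lemma~\ref{lem:list} gives
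\begin{equation}\label{eq:cap}
d(Y''|X''=x'')\le\ell+1\quad\text{for all }x'',\qquad\text{so}\qquad C_Y\le c+\ell+1.
\end{equation}

Take $X$ uniform, $A=X'$ and $B$ constant. Then $I(A;Y)=c$, and $I(X;Y)\ge c+\ell$ because $H(X''|Y'')\le L-\ell$. Lemma~\ref{lem:list} gives $I(A;Z)\le1$. Therefore
\[
\Gamma^+(\lambda)\ge(2+\lambda)c-1.
\]
Choose $h$ as in \eqref{eq:attain}. By Theorem~\ref{thm:er}, the capacity for $\mathcal E(k,s)$ is at least $(2+\lambda)c-2$ when $k$ is large. We will prove that for $\mathcal E(1,s)$, and every $\beta$,
\begin{equation}\label{eq:bit}
\Ck\le(1+\lambda)c+10.
\end{equation}
Taking $r$ and $c$ large then proves the theorem.

Consider codes satisfying \eqref{eq:fano}. We single out the positions at which the input is largely predictable from its past:
\[
\omega_i=-\log p(X_i|X^{i-1}),\qquad F=\{i:\omega_i\le\Lambda/c\},\qquad\theta=\E|F|/n.
\]
The set $F$ is a function of $X^n$. We show that the positions in $F$ contribute little to the channel term of \eqref{eq:split}, and that the lists $Y''_i$ outside $F$ contribute little to the source term.

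\subsection{The channel term}

First consider any $B\to A\to X$ on a single channel use. Revealing the position of $X$ in $Z$ takes $c$ bits, so $d(Z|A)\ge d(X|A)-c$.

Let $\xi=\Lambda+\log p(X|B)$. Then $\xi\le\Lambda$ and $\E\xi=d(X|B)$. The negative part of $\xi$ has mean at most $\max_{0<x\le1}x\log(1/x)<1$. By Lemma~\ref{lem:list},
\[
d(Z|B)\le1+\E(\xi-c)^+\le1+\Big(1-\frac c\Lambda\Big)\E\xi^+\le2+\Big(1-\frac c\Lambda\Big)d(X|B).
\]
Since $I(A;Y|B)\le I(A;X|B)$, it follows that
\[
\Req\le\big[d(X|A)-d(Z|A)\big]-\big[d(X|B)-d(Z|B)\big]\le2+\frac c\Lambda H(X|B).
\]

We apply this to each pair $(B_i,A_i)$ of Section~\ref{sec:ub}. Because $H(X_i|Z_i)\le c$,
\[
\sum_iH(X_i|B_i)\le\sum_i\big[I(X_i;Z_i|Z_{i+1}^n)+c\big]=I(X^n;Z^n)+nc\le H(X^n)+nc.
\]
Given $X^{i-1}$, at most $2^{\Lambda/c}$ values of $X_i$ put $i$ in $F$. Hence $H(X^n)\le n[1+\Lambda/c+(1-\theta)\Lambda]$. Using \eqref{eq:ck} and $\Lambda\ge c(c+1)$, we obtain
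\begin{equation}\label{eq:chterm}
I(K;Y^n)-I(K;Z^n)\le n\big[(1-\theta)c+4\big].
\end{equation}

\subsection{Discarding the lists outside $F$}

Let $\tilde Y=(X'^n,F,(Y''_i)_{i\in F})$. We claim that for large $n$,
\begin{equation}\label{eq:discard}
I(K,V^N;Y^n|\tilde Y)\le2n.
\end{equation}
Put $O_i=(K,V^N,\tilde Y,Y^{i-1})$ and
\[
G=\{i\notin F:p(X''_i|O_i)\ge2^{-\ell}\}.
\]
The event $i\notin F$ is determined by $O_i$. On this event $O_i$ does not involve the channel noise at time $i$, so given $O_i$, the output $Y''_i$ is still a list of $X''_i$. By Lemma~\ref{lem:list}, its divergence from uniform is at most
\[
\E\big[\log\big(1+2^\ell p(X''_i|O_i)\big)\,\big|\,O_i\big]\le1+\ell\Pr(i\in G|O_i).
\]
For $i\in F$, the output $Y_i$ is part of $\tilde Y$. The chain rule therefore bounds the left side of \eqref{eq:discard} by $n+\ell\E|G|$.

To bound $\E|G|$, we estimate the entropy of $Q=(G,(X_i)_{i\in G})$ from both sides. For each value of $Q$, the product $\prod_{i\notin G}p(x_i|x^{i-1})$ is a probability distribution on the remaining coordinates, with conditional laws defined arbitrarily on null events. Hence $H(X^n|Q)\le\E\sum_{i\notin G}\omega_i$. Since $H(X^n)=\E\sum_i\omega_i$ and $G$ is disjoint from $F$,
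\begin{equation}\label{eq:Qlow}
H(Q)\ge\E\sum_{i\in G}\omega_i\ge\frac\Lambda c\,\E|G|.
\end{equation}

In the other direction, $F$ and $G$ take $n$ bits each to describe. For $i\in G$, the symbol $X''_i$ lies in a set of at most $2^\ell$ values determined by $O_i$. Together with \eqref{eq:fano}, this gives $H(Q|V^N,Y^n)\le n(\ell+2)+o(n)$. Since $Q$ is a function of $(X^n,G)$, we also have
\begin{align*}
I(Q;Y^n|V^N)&\le I(X^n;Y^n|V^N)+H(G)\le n(C_Y+1),\\
I(Q;V^N|U^N)&\le I(X^n;V^N|U^N)+H(G)\le n.
\end{align*}
By \eqref{eq:cap}, $H(Q|V^N)\le n(2\ell+c+5)$ for large $n$. Lemma~\ref{lem:gk} now yields
\[
H(Q)\le I(Q;U^N,V^N)+H(Q|V^N)\le(\kappa+1)H(Q|V^N)+\kappa n\le\kappa_1n.
\]
With \eqref{eq:Qlow} and $\Lambda\ge\ell c\kappa_1$, this gives $\ell\E|G|\le n$, and \eqref{eq:discard} follows.

\subsection{The source term}

Let $\tilde M=(K,\tilde Y)$, so that $\tilde M\to U^N\to V^N$. Applying \eqref{eq:srcsl} to $\tilde M$ gives $I(\tilde M;V^N)\le sI(\tilde M;U^N)$. Equivalently,
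\[
I(\tilde M;V^N)\le\lambda I(\tilde M;U^N|V^N)\le\lambda\big[I(\tilde Y;X^n)+H(K|\tilde Y,V^N)\big].
\]
By \eqref{eq:cap}, $I(\tilde Y;X^n)\le n[c+1+(\ell+1)\theta]$. By \eqref{eq:fano} and \eqref{eq:discard}, $H(K|\tilde Y,V^N)\le2n+o(n)$. Using \eqref{eq:discard} once more, with $\lambda\ell=c$ and $\lambda\le1$,
\[
I(K,Y^n;V^N)\le I(\tilde M;V^N)+2n\le n\big[\lambda c+\theta c+6\big]+o(n).
\]
Substituting this and \eqref{eq:chterm} into \eqref{eq:split} cancels $\theta$ and proves \eqref{eq:bit}.

\section{Strong Converse (Theorem~\ref{thm:sc})}\label{sec:sc}

\subsection{The entropy conditions suffice}

Suppose a sequence of encoders satisfies \eqref{eq:fano}. Append $n'=\lceil\delta n\rceil$ channel uses with an independent, i.i.d., capacity-achieving input $B$, and put $Q=(K,B)$. The receiver's information about $Q$ is $H(K)-o(n)+n'C_Y$. For large $n$ this exceeds $H(K)\ge I(Q;U^N)$. Lemma~\ref{lem:lb} then gives the rate
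\[
\frac{H(K|Z^n)-H(K|Y^n,V^N)}{n+n'}\ge\frac R{1+\delta}-o(1).
\]
So every rate below $R$ is achievable with vanishing distance. In particular $\Ck(\eps)\ge\Ck$. It remains to turn codes of distance at most $\eps$, with $\log|\cK|\ge nR$, into encoders satisfying \eqref{eq:fano}.

\subsection{Conditioning on a good event}

We use a change of measure, as in \cite{tw}, and a variance estimate of the kind used in \cite{pv}. Let $\eta=(1-\eps)/4$, and let
\[
\xi_1=-\log p(K|Y^n,V^N),\qquad\xi_2=-\log p(K|Z^n),
\]
where $p$ is the true law.

For each $z^n$, at most $\eta|\cK|$ keys have $\xi_2<\log(\eta|\cK|)$. So the event $\{K=\hat K,\ \xi_2\ge\log(\eta|\cK|)\}$ has ideal probability at least $1-\eta$, and true probability at least $3\eta$. Since $\hat K$ is a function of $(Y^n,V^N)$, we have $\Pr(K=\hat K,\ \xi_1>\log(1/\eta))\le\eta$. Thus
\begin{equation}\label{eq:good}
\Pr\big(\xi_1\le\log(1/\eta),\ \xi_2\ge\log(\eta|\cK|)\big)\ge2\eta.
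\end{equation}

Let $\Omega=(K,U^N,X^n)$. Given $\Omega$, the coordinates of $Z^n$ are independent. Resampling $Z_i$ changes $\log p(K,Z^n)$ by the difference of two variables, each distributed as $\log p(Z_i|K,(Z_j)_{j\ne i})$. The second moment of this variable is at most $|\mathcal Z|\max_{0<x\le1}x\log^2x$. By the Efron--Stein inequality,
\[
\E\operatorname{Var}(\log p(K,Z^n)\,|\,\Omega)=O(n).
\]
The same argument applies with $K$ omitted, and with $(Y^n,V^N)$ in place of $Z^n$. Hence $\E\operatorname{Var}(\xi_j|\Omega)=O(n)$ for $j=1,2$.

By Chebyshev's inequality and \eqref{eq:good}, there is a constant $a$ such that the event
\[
\E[\xi_1|\Omega]\le a\sqrt n,\qquad\E[\xi_2|\Omega]\ge\log|\cK|-a\sqrt n
\]
has probability at least $\eta$. Let $\tilde p$ be $p$ conditioned on this event. Then $D(\tilde p\|p)\le\log(1/\eta)$. The event depends only on $\Omega$, so the channels $U\to V$ and $X\to(Y,Z)$ are unchanged.

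Under $\tilde p$, the mean of each $\xi_j$ exceeds the corresponding conditional entropy by a conditional divergence, which lies in $[0,\log(1/\eta)]$. So \eqref{eq:fano} holds under $\tilde p$.

\subsection{Restoring the source}

Under $\tilde p$ the source need not be i.i.d. By Marton's transportation inequality \cite{marton}, the true source $U^N$ can be coupled with $\tilde U^N\sim\tilde p$ so that the expected Hamming distance is at most $\sqrt{(N/2)\ln(1/\eta)}$. The new encoder draws $\tilde U^N$ from this coupling, and then draws $(K,X^n)$ from $\tilde p(\cdot|\tilde U^N)$.

For the analysis, set $\tilde V_j=V_j$ when $\tilde U_j=U_j$. Otherwise draw $\tilde V_j$ afresh from $p(v|\tilde U_j)$. Then $(K,Y^n,Z^n,\tilde V^N)$ has law $\tilde p$, and $H(\tilde V^N|V^N)=o(n)$ by Fano's inequality applied to each symbol. Therefore
\[
H(K|Y^n,V^N)\le H(K|Y^n,\tilde V^N)+H(\tilde V^N|V^N)=o(n).
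\]
The new encoders satisfy \eqref{eq:fano} with the true source, so $R\le\Ck$.

\section{Side Information at the Wiretapper (Corollary~\ref{cor:si})}\label{sec:si}

The modified $R^-$ is achievable by \cite[Theorem~2]{bps}, with a constant first source layer. For the converse, let $M=(K,Y^n)$. Fano's inequality and secrecy give
\[
nR-o(n)\le\big[I(K;Y^n|W^N)-I(K;Z^n|W^N)\big]+I(M;V^N|W^N).
\]
By \eqref{eq:ck}, the bracket equals $n\Req$ once $W^N$ is included in each $B_i$.

Let $T_j=(M,U^{j-1},(V_i)_{i\ne j})$, so that $T_j\to U_j\to V_j\to W_j$. Each $W_i$ is a noisy version of $V_i$ alone. The chain rule therefore gives
\begin{align*}
I(M;V^N|W^N)&\le\sum_jI(T_j;V_j|W_j),\\
\sum_jI(T_j;U_j|V_j)&=I(M;U^N|V^N)\le nI(X;Y)+o(n).
\end{align*}
Choosing $j$ uniformly and using compactness proves $\Ck\le R^+$.

The proofs of $R^+\le2R^-$ and of ``$\le$'' in \eqref{eq:loss} carry over with $I(T;V|W)$ in place of $I(T;V)$. A constant $W$ gives ``$\ge$''.

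\section{Conclusions}

We have found exactly which channels make the separation scheme of \cite{kdw} optimal for all sources, and which sources make it optimal on all channels. Its worst-case loss on a given channel has a single-letter expression. Over all channels the loss is a factor of two, and no bound that sees the source only through its profile does better.

We have not found a formula for the capacity of an arbitrary source-channel pair. Theorem~\ref{thm:two} shows that such a formula would need more information about the source than its profile. In particular, $R^\star$ is not the capacity in general, and the limit in Theorem~\ref{thm:er} cannot be dropped.

\appendices

\section{Proof of Lemma~\ref{lem:list}}\label{app:list}

The likelihood ratio of $\cL=(F_1,\dots,F_\nu)$ with respect to $\mu^{\otimes\nu}$ is $\frac1\nu\sum_jq(F_j)/\mu(F_j)$. Condition on $F$ and on its position. Each of the other $\nu-1$ ratios has mean one. By Jensen's inequality, the expected logarithm is at most
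\[
\E\log\Big(\frac{\nu-1}\nu+\frac{q(F)}{\nu\mu(F)}\Big).
\]

\section{Proof of Lemma~\ref{lem:gk}}\label{app:gk}

First let $N=1$. Let $q$ be the law of $(U,V)$ given a value of $Q$, and put $w=q-p$. The quantities $I(Q;U,V)$, $I(Q;U|V)$ and $I(Q;V|U)$ are the averages of
\[
D(q\|p),\qquad D(q\|q_Vp_{U|V}),\qquad D(q\|q_Up_{V|U}).
\]
The first is at most a constant times $\|w\|_1^2$, by comparison with the $\chi^2$ divergence. By Pinsker's inequality, the sum of the other two is at least
\[
\tfrac12\|w-w_Vp_{U|V}\|_1^2+\tfrac12\|w-w_Up_{V|U}\|_1^2.
\]
Consider this expression on the finite-dimensional space of signed measures of total mass zero on the support of $p$. If it vanishes, then $w/p$ is a function of $u$ alone and also of $v$ alone. Since $J$ is constant, $w/p$ is constant, so $w=0$. By homogeneity and compactness, the expression is at least a positive constant times $\|w\|_1^2$. This proves the case $N=1$.

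For general $N$, put $Q_j=(Q,U^{j-1},V^{j-1})$. Then
\begin{gather*}
\sum_jI(Q_j;U_j,V_j)=I(Q;U^N,V^N),\\
\sum_jI(Q_j;U_j)\ge I(Q;U^N),\qquad\sum_jI(Q_j;V_j)\ge I(Q;V^N).
\end{gather*}
Subtracting gives $\sum_jI(Q_j;V_j|U_j)\le I(Q;V^N|U^N)$, and likewise with $U$ and $V$ exchanged. Summing the one-letter inequality over $j$ completes the proof.

\end{document}
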